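\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Short sums of coefficients of $L$-functions]{Sharp hypotheses for the central limit theorem for short sums of coefficients of $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leung proved that short sums of the coefficients of an $L$-function of degree $m$ are Gaussian, assuming a Rankin--Selberg asymptotic, the bound $\lambda(n)\ll n^{1/6-\eta}$ and, for $m\ge3$, the Lindel\"of hypothesis. We replace the last assumption by a mean square bound on one line to the left of $\Re s=\frac12+\frac1{2m}$, and show that this bound is equivalent to convergence of the variance. The coefficient bound is removed for automorphic $L$-functions and relaxed to $o(n^{1/2-1/(m+1)})$ in general. The theorem becomes unconditional for $\tau_3$, $\tau_4$, cubic fields, Galois quartic fields and symmetric squares of Maass forms of level one. For every $m\ge3$ we show that the mean square bound cannot be omitted, and that neither the exponent nor the range of lengths can be improved in this generality.
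\end{abstract}

\maketitle

\section{Introduction}

The remainder in the summatory function of the coefficients of an $L$-function is described by a Vorono\u{\i} series. Over a long interval the first few terms dominate, and the limiting law is not Gaussian; see Heath-Brown \cite{HB92} for $\tau_2$ and $\tau_3$, and Yu \cite{Yu} for the limiting law on $GL_3$. Over a short interval many terms have comparable size, and one expects a normal law. In degree two this was proved by Hughes and Rudnick \cite{HR} for lattice points in thin annuli, and by Lester and Yesha \cite{LY} for the divisor function and Hecke eigenvalues.

Leung \cite[Theorem 3.1]{Le} treated every degree $m$, for intervals $(x^m,(x+\delta)^m]$ with $\delta\to0$ more slowly than any power of $x$. Besides a Rankin--Selberg asymptotic, he assumes that the coefficients are $O(n^{1/6-\eta})$ and, if $m\ge3$, the generalized Lindel\"of hypothesis (GLH). As far as we know, no case of degree at least three was known unconditionally. The variance was computed by Lester \cite{Les}, unconditionally for $\tau_3$ and under the Lindel\"of hypothesis for $\tau_k$, and conditionally by J\"a\"asaari \cite{Ja} for Maass forms.

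We determine how much of these hypotheses is needed. First, we compare the remainder with its Vorono\u{\i} series through their Mellin transforms. This requires only the mean square condition of Tong's work on the divisor problem \cite{To}, which also appears in Lester's use of Plancherel's theorem, and we show that the implication can be reversed. Second, we group the series into independent periodic functions, as in \cite{HB92,HR}, but discard a set of frequencies of small $L^2$-mass before taking moments. Third, we construct $L$-functions with nearly prescribed coefficients to show that the resulting theorem is sharp.

\medskip
\noindent\textit{Notation.} Implied constants may depend on the $L$-function and on the arbitrarily small number $\eps>0$. We write $\E_X$ for the average over $x\in[X,2X]$, and $\|g\|_X^2=\E_X|g(x)|^2$. Every positive integer is uniquely $qd^m$ with $q$ free of $m$-th powers, and $q$ always denotes such a number.

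\section{Definitions}

We work in the class of \cite{Le}, with the usual growth condition made explicit. An \emph{$L$-function of degree $m\ge2$} is a series $L(s)=\sum\lambda(n)n^{-s}$ with real coefficients, absolutely convergent for $\Re s>1$, which continues meromorphically with poles at most at $0$ and $1$, has polynomial growth in vertical strips, and satisfies
\[
L(s)=w\gamma(s)L(1-s),\quad \gamma(s)=D^{\frac12-s}\frac{L_\infty(1-s)}{L_\infty(s)},\quad
L_\infty(s)=\prod_{j=1}^m\pi^{-\frac{s+\kappa_j}2}\Gamma\Big(\frac{s+\kappa_j}2\Big).
\]
Here $D>0$, $w=\pm1$, and the multiset $\{\kappa_j\}$ is closed under conjugation. No Euler product is required. We call $L$ \emph{automorphic} if it is also a product of standard $L$-functions of unitary cuspidal representations of general linear groups over $\mathbb Q$. Put
\[
\breve n=m(n/D)^{1/m},\qquad \varphi=\frac\pi2\Big(\frac{m-1}2-\sum_j\kappa_j\Big).
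\]
For $s=\sigma+it$ with $\sigma$ bounded and $t\to+\infty$, Stirling's formula gives
\begin{equation}\label{stirling}
\gamma(s)=\big(D(t/2\pi)^m\big)^{\frac12-s}e^{i(mt+\varphi+\pi/4)}\big(1+O(1/t)\big).
\end{equation}

We consider three conditions.
\begin{itemize}
\item[(RS)] $S(y):=\sum_{n\le y}\lambda(n)^2\sim c_Ly(\log y)^{r-1}$ for some $c_L>0$ and integer $r\ge1$.
\item[(R)] Either $L$ is automorphic, or $\lambda(n)=o\big(n^{\frac12-\frac1{m+1}}\big)$.
\item[(M)] For some $\sigma\in[\frac12,\frac12+\frac1{2m})$ we have $\int_1^T|L(\sigma+it)|^2dt\ll T^{1+\eps}$.
\end{itemize}
Let $\Delta(y)=\sum_{n\le y}\lambda(n)-\operatorname{Res}_{s=1}L(s)y^s/s$. Under (RS), define
\[
Z_\delta(x)=\frac{\Delta((x+\delta)^m)-\Delta(x^m)}{x^{\frac{m-1}2}\sigma_L(\delta)},\qquad
\sigma_L(\delta)^2=c_Lm^r\delta\log^{r-1}(1/\delta).
\]
A function $\delta=\delta(X)>0$ is \emph{admissible} if $\delta\to0$ and $\log(1/\delta)=o(\log X)$ as $X\to\infty$. Convergence in distribution refers to $x$ uniform in $[X,2X]$ and $X\to\infty$.

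\section{Main results}

\begin{theorem}\label{main}
Let $L$ be an $L$-function of degree $m\ge2$ satisfying \textup{(RS)} and \textup{(R)}. The following are equivalent.
\begin{enumerate}
\item[(i)] Condition \textup{(M)} holds.
\item[(ii)] For every admissible $\delta$ we have $\E_XZ_\delta^2\to1$.
\item[(iii)] For every admissible $\delta$ we have $Z_\delta\xrightarrow{d}\mathcal N(0,1)$ and $\E_XZ_\delta^2\to1$.
\end{enumerate}
If $m=2$, all three statements hold.
\end{theorem}

GLH implies (M), and $\frac12-\frac1{m+1}\ge\frac16$, so this contains Leung's theorem. Unlike GLH, condition (M) can be verified in degrees three and four.

\begin{theorem}\label{uncond}
Statement \textup{(iii)} holds unconditionally when $\lambda(n)$ is
\begin{enumerate}
\item[(a)] the divisor function $\tau_3(n)$ or $\tau_4(n)$;
\item[(b)] the number of ideals of norm $n$ in a cubic field or a Galois quartic field;
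\item[(c)] the $n$-th coefficient of $L(s,\operatorname{Sym}^2g)$, for a Hecke--Maass cusp form $g$ for $SL_2(\mathbb Z)$.
\end{enumerate}
\end{theorem}

Case (c) uses the second moment bound of Dasgupta, Leung and Young \cite{DLY}. The quartic cases use the large value estimates of Guth and Maynard \cite{GM} and the recent preprint of de Faveri and Pandey \cite{dFP}. The other two theorems do not depend on these works.

One would like Theorem \ref{main}(iii) to hold with no assumption beyond (RS), and for $\delta$ as small as a fixed negative power of $X$. In this class of $L$-functions, both are false.

\begin{theorem}\label{sharp}
Let $m\ge3$ and $0<\theta<1$. For each of the following statements there is an entire $L$-function of degree $m$, satisfying \textup{(RS)} with $r=1$, for which it is true.
\begin{enumerate}
\item[(a)] $\lambda(n)\ll n^{2/15}$, and $Z_\delta$ is not tight for some admissible $\delta$.
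\item[(b)] $\lambda(n)\ll n^{2/15}$, \textup{(M)} holds, and $Z_\delta$ is not tight for some $\delta$ with $X^{-\theta}\le\delta=o(1)$.
\item[(c)] $\lambda(n)\ll n^{\frac12-\frac1{m+1}}$, \textup{(M)} holds, and $Z_\delta\xrightarrow{d}\mathcal N(0,1)$ fails for every admissible $\delta$.
\end{enumerate}
\end{theorem}

Since $\frac2{15}<\frac16$, part (a) shows that $m=2$ is the only degree in which GLH can simply be deleted from Leung's theorem. Part (c) shows that the $o$ in (R) cannot be replaced by $O$.

\begin{remark}
Condition (M) for all powers $\zeta^k$ is equivalent to the Lindel\"of hypothesis, by H\"older's inequality, convexity and \cite[Theorem 13.2]{Ti}. Hence so is statement (iii) for all $\tau_k$.
\end{remark}

\begin{remark}
The examples in Theorem \ref{sharp} are not arithmetic, and the one in (b) depends on $\theta$. We do not decide whether the normal law holds for $\delta=X^{-\theta}$ in a classical case such as the circle problem, nor whether the exponent in (R) is optimal for $m=2$.
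\end{remark}

\section{Preliminaries}

We begin with two facts about the frequencies $\breve n$.

\begin{lemma}\label{freq}
\textup{(a)} For $N\le X^{1/2}$ and real $c_n,\vartheta_n$,
\[
\Big\|\sum_{n\le N}c_n\cos(2\pi\breve nx+\vartheta_n)\Big\|_X^2=\big(\tfrac12+O(X^{-1/2})\big)\sum_{n\le N}c_n^2.
\]
\textup{(b)} Let $n_j=q_jd_j^m\le N$ and $\epsilon_j=\pm1$ for $j\le k$. Then $\sum\epsilon_jn_j^{1/m}$ vanishes if and only if $\sum_{j:q_j=q}\epsilon_jd_j=0$ for every $q$. Otherwise its modulus is at least $(kN)^{-m^k}$.
\end{lemma}

\begin{proof}
The numbers $\pm\breve n$ are $\gg1/N$ apart, so (a) follows from the mean value theorem of \cite{MV}. The numbers $q^{1/m}$ are linearly independent over $\mathbb Q$ \cite[Lemma 4.1]{Le}. A nonzero sum is an algebraic integer of degree at most $m^k$ whose conjugates have modulus at most $kN$, and its norm is a nonzero integer.
\end{proof}

From now on $\delta\le\frac12$, $M=\delta^{-m}$ and
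\[
a_n=\frac{2w}{\pi\sigma_L(\delta)}\cdot\frac{\lambda(n)\sin(\pi\breve n\delta)}{\sqrt{n\breve n}}.
\]
Using $|\sin u|\le\min(1,|u|)$, we have
\begin{equation}\label{an}
a_n^2\ll\frac{\lambda(n)^2}{n(\log M)^{r-1}}\min\Big(\frac nM,\frac Mn\Big)^{1/m}.
\end{equation}

\begin{lemma}[cf.\ {\cite[Lemma 4.3]{Le}}]\label{var}
Assume \textup{(RS)}. Then $\sum_{n\notin(M/K,KM]}a_n^2\ll K^{-1/2m}$ uniformly for $K\ge1$, and $\frac12\sum_na_n^2\to1$ as $\delta\to0$.
\end{lemma}

\begin{proof}
Summing \eqref{an} dyadically gives the first claim. For fixed $K$ we have $S(Mu)/S(M)\to u$ uniformly on $[1/K,K]$, and $\sigma_L(\delta)^2\sim m\delta S(M)/M$. By partial summation, $\frac12\sum_{M/K<n\le KM}a_n^2$ tends to $2\int(\sin\pi v/\pi v)^2dv$, taken over an interval which increases to $(0,\infty)$ with $K$. Over $(0,\infty)$ this expression equals $1$.
\end{proof}

The next lemma is the only place where (R) is used.

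\begin{lemma}\label{good}
Assume \textup{(RS)} and \textup{(R)}. There are sets $\mathcal B_y\subset[1,y]$ such that, as $y\to\infty$,
\[
\sum_{n\le y,\ n\notin\mathcal B_y}\lambda(n)^2=o(S(y)),\qquad
\max_q\sum_{d:\,qd^m\in\mathcal B_y}|\lambda(qd^m)|=o\big(S(y)^{1/2}\big).
\]
\end{lemma}

\begin{proof}
We take $\mathcal B_y=\{qd^m\le y:d\le R\}$. If the pointwise bound in (R) holds, choose $R=y^{1/(m+1)}$, so that $\max_{n\le y}|\lambda(n)|=o(y^{1/2}/R)$. This gives the second estimate. There are $O(yR^{1-m})=O(R^2)$ integers up to $y$ outside $\mathcal B_y$, which gives the first.

Now let $L$ be automorphic. By (RS), $\max_{n\le y}\lambda(n)^2=o(S(y))$, so the second estimate holds if $R\to\infty$ slowly enough. Call $u$ $m$-full if $p\mid u$ implies $p^m\mid u$. Each $n\le y$ outside $\mathcal B_y$ is $uv$ with $(u,v)=1$ and $u>R$ $m$-full. By multiplicativity, the first sum is at most
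\[
\sum_{u>R,\ m\text{-full}}\lambda(u)^2S(y/u)\ll S(y)\sum_{u>R,\ m\text{-full}}\frac{\lambda(u)^2}u.
\]
It therefore suffices to prove that $\sum_p\sum_{k\ge m}\lambda(p^k)^2p^{-k}<\infty$.

Let $\alpha_p$ be the largest modulus of a local parameter at $p$. By \cite[Appendix]{RS} we have $\alpha_p^2/p\le p^{-\eta}$ with $\eta=2/(m^2+1)$. Since $|\lambda(p^k)|\le(k+1)^m\alpha_p^k$, the sum over $k$ is $O((\alpha_p^2/p)^m)$. At an unramified prime, let $e_k$ be the elementary symmetric functions of the parameters. Then $\alpha_p\le2\max_k|e_k|^{1/k}$. Moreover $|e_m|=1$ by unitarity, and $e_k$ is a polynomial in $\lambda(p),\dots,\lambda(p^k)$, homogeneous of weight $k$ when $\lambda(p^j)$ has weight $j$. Hence either $\alpha_p\ll1$, or $\alpha_p^{2k}\ll\lambda(p^k)^2$ for some $1\le k<m$. Consequently
\[
(\alpha_p^2/p)^m\ll p^{-m}+\sum_{1\le k<m}\lambda(p^k)^2p^{-k-\eta},
\]
which is summable over $p$ by (RS).
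\end{proof}

Finally, we record a standard consequence of the approximate functional equation. It applies also to Dirichlet $L$-functions, with $m=1$.

\begin{lemma}\label{afe}
For fixed $\frac12\le\sigma<1$ and $p\ge1$,
\[
\int_T^{2T}|L(\sigma+it)|^pdt\ll1+T^\eps\max_{N,I}N^{p(\frac12-\sigma)}\int_{T/2}^{3T}\Big|\sum_{n\in I}\frac{\lambda(n)}{n^{1/2+it}}\Big|^pdt,
\]
where $1\le N\le T^{m/2+\eps}$ and $I$ runs over the subintervals of $[N,2N]$.
\end{lemma}

\begin{proof}
Apply \cite[Theorem 5.3 and Proposition 5.4]{IK}, whose proofs do not use the Euler product. Truncate both sums at $T^{m/2+\eps}$ and split them dyadically. Remove the weights by their Mellin representation, partial summation and Minkowski's inequality. A block of the first sum acquires the factor $N^{1/2-\sigma}$, and a block of the dual sum the factor $(T^m/N)^{1/2-\sigma}\ll T^\eps N^{1/2-\sigma}$.
\end{proof}

\section{Higher moments}

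Let $\delta$ be admissible. For $\cA\subset[1,M^2]$ define
\[
\Sigma_\cA(x)=\sum_{n\in\cA}a_n\cos(\pi\breve n(2x+\delta)+\varphi),\qquad
Y_q=\sum_{d:\,qd^m\in\cA}a_{qd^m}\cos(d\vartheta_q+\varphi),
\]
where the $\vartheta_q$ are independent and uniform on $[0,2\pi]$. Put $B=\max_q\sum_{d:\,qd^m\in\cA}|a_{qd^m}|$.

\begin{lemma}\label{model}
Assume \textup{(RS)}. For each fixed $k\ge1$ we have $\E_X\Sigma_\cA^k=\E(\sum_qY_q)^k+o(1)$. For $k\ge2$, the $k$-th cumulant of $\sum_qY_q$ is $O_k(B^{k-2})$.
\end{lemma}

\begin{proof}
Expand both moments into exponentials. By Lemma \ref{freq}(b), the terms of frequency zero in $x$ are exactly those which survive in $\E(\sum Y_q)^k$, and they have the same values. Every other term has frequency at least $X^{-o(1)}$, so its exponential has average $O(X^{-1+o(1)})$. As $\sum_{n\in\cA}|a_n|\le X^{o(1)}$, the first claim follows. Cumulants of independent variables add, and the $k$-th cumulant of $Y_q$ is $\ll_k\E|Y_q|^k\le B^{k-2}\E Y_q^2$. Finally, $\sum_q\E Y_q^2\ll1$ by Lemma \ref{var}.
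\end{proof}

\begin{proposition}\label{clt}
Assume \textup{(RS)} and \textup{(R)}. There are sets $\cA\subset[1,M^2]$ with $\sum_{n\notin\cA}a_n^2\to0$ and $\Sigma_\cA\xrightarrow{d}\mathcal N(0,1)$.
\end{proposition}

\begin{proof}
Take $\cA=\mathcal B_{KM}\cap(M/K,KM]$. For fixed $K$, \eqref{an} gives $a_n^2\ll_K\lambda(n)^2/S(KM)$ on $(M/K,KM]$. By Lemma \ref{good}, $B\to0$, and the terms omitted from this interval contribute $o(1)$ to $\sum a_n^2$. Both statements persist if $K\to\infty$ slowly enough, and then $\sum_{n\notin\cA}a_n^2\to0$ by Lemma \ref{var}. Thus $\sum Y_q$ has mean $0$, variance tending to $1$, and higher cumulants tending to $0$. Lemma \ref{model} and the method of moments finish the proof.
\end{proof}

\section{$L^2$-deviation and condition (M)}

Write
\[
F(x)=\frac{\Delta(x^m)}{x^{(m-1)/2}},\qquad F_N(x)=\frac w\pi\sum_{n\le N}\frac{\lambda(n)}{\sqrt{n\breve n}}\sin(2\pi\breve nx+\varphi).
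\]

\begin{proposition}\label{dev}
Assume \textup{(RS)} and \textup{(M)}. There are $\theta\in(0,\frac12)$ and $c>0$ such that, with $N=X^\theta$,
\[
\frac1X\int_X^{3X}|F(x)-F_N(x)|^2dx\ll X^{-c}.
\]
\end{proposition}

\begin{proof}
\emph{The tail of the Dirichlet series.} Let $R_N(s)=L(s)-\sum_{n\le N}\lambda(n)n^{-s}$, let $j$ be the order of the pole at $1$, and let $T\ge N$. Consider $R_N(s)((s-1)/T)^je^{s^2/T^2}$. Its squared $L^2$-norm is $O(T^{1+\eps})$ on the line given by (M), by (M) and the mean value theorem. It is $O(T/N)$ on $\Re s=2$. These norms are log-convex in $\Re s$. Hence there is $c_1\in(0,1)$ such that
\begin{equation}\label{tail}
\int_T^{2T}|R_N(\sigma+it)|^2dt\ll T^{1+\eps}N^{-c_1}\qquad(T\ge N),
\end{equation}
uniformly for $\sigma$ in a fixed neighbourhood of $\frac12+\frac1{2m}$.

\emph{The Mellin transform.} Let $E=(F-F_N)1_{[1,\infty)}$ and $G(z)=\int_1^\infty E(x)x^{-z-1}dx$. Write $z=\xi+i\tau$ and $s=\frac12+(z-\frac12)/m$. If $P(s)$ is the principal part of $L(s)/s$ at $1$, then for large $\xi$
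\begin{equation}\label{mellin}
\int_1^\infty F(x)x^{-z-1}dx=\frac1m\Big(\frac{L(s)}s-P(s)\Big).
\end{equation}
For $\nu\gg1$, integration by parts continues $I_\nu(z)=\int_1^\infty\sin(2\pi\nu x+\varphi)x^{-z-1}dx$ to $\xi>-1$, with $I_\nu(z)\ll1+|z|$ for $\xi\ge-\frac14$. So $G$ is holomorphic for $\xi\ge-\frac14$, with polynomial growth in strips, and for some $C>0$
\begin{equation}\label{crude}
G(z)\ll N(1+|\tau|)^C\qquad(|\xi|\le\tfrac14).
\end{equation}
For $-1<\xi<0$, complete $I_\nu$ to an integral over $(0,\infty)$ and integrate by parts on $(0,1)$. This gives
\[
I_\nu(z)=(2\pi\nu)^z\Gamma(-z)\sin\Big(\varphi-\frac{\pi z}2\Big)+\frac{\sin(2\pi\nu+\varphi)}z-\frac{2\pi\nu}z\int_0^1\frac{\cos(2\pi\nu x+\varphi)}{x^z}dx.
\]
The identity persists for $\xi<1$, and the last two terms are $O(\nu/|z|)$ for $|\xi|\le\frac14$. As $\tau\to+\infty$,
\[
\frac{(2\pi)^z}\pi\Gamma(-z)\sin\Big(\varphi-\frac{\pi z}2\Big)=\frac1{i\tau}\Big(\frac\tau{2\pi}\Big)^{\frac12-z}e^{i(\tau+\varphi+\pi/4)}\big(1+O(1/\tau)\big).
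\]
By \eqref{stirling}, the product of this with $n^{-1/2}\breve n^{z-1/2}$ is $\frac{\gamma(s)}{ms}n^{s-1}(1+O(1/\tau))$. Sum over $n\le N$, apply the functional equation in \eqref{mellin}, and treat negative $\tau$ by conjugation. For $|\xi|\le\frac14$ and large $|\tau|$ we obtain
\begin{equation}\label{G}
G(z)=\frac{w\gamma(s)}{ms}R_N(1-s)+O\Big(\frac N{|\tau|}\Big),\qquad\Big|\frac{\gamma(s)}s\Big|\asymp|\tau|^{-\frac12-\xi}.
\end{equation}

\emph{Plancherel's theorem.} For $U\ge1$ and any $\xi\ge-\frac14$, put
\[
E_U(x)=\frac1{2\sqrt\pi}\int_{\mathbb R}E(xe^{v/U})e^{-v^2/4}dv=\frac1{2\pi i}\int_{(\xi)}G(z)x^ze^{z^2/U^2}dz.
\]
Let $V=N^{C+3}$. Taking $\xi=-\frac14$ and using \eqref{crude}, we get $E_V(x)\ll X^{-1/8}$ for $x\ge X$, if $\theta$ is small enough. Now take $\xi=c_1\theta/4$, apply Plancherel's theorem to $E_U-E_V$, and let $U\to\infty$. Since $E_U\to E$ almost everywhere, Fatou's lemma gives
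\[
\int_0^\infty|E-E_V|^2\frac{dx}{x^{1+2\xi}}\ll\int_{\mathbb R}|G(\xi+i\tau)|^2\min\Big(1,\frac{|z|^4}{V^4}\Big)d\tau.
\]
The range $|\tau|\le mN$ contributes $O(1/N)$ by \eqref{crude}. In the remaining range, the error in \eqref{G} contributes $O(N^2/V)$. The main term contributes $O(N^{-c_1})$, by \eqref{tail} with $\eps=\xi$ and dyadic summation. Hence the mean square of $E-E_V$ on $[X,3X]$ is $O(X^{2\xi}N^{-c_1})=O(X^{-c_1\theta/2})$.
\end{proof}

Conversely, a bound for the variance forces (M).

\begin{proposition}\label{conv}
Assume \textup{(RS)}. If $\E_XZ_\delta^2\to1$ for every admissible $\delta$, then \textup{(M)} holds.
\end{proposition}

\begin{proof}
There is $\eta\in(0,\frac12)$ such that $\|Z_\delta\|_X\le2$ whenever $X\ge1/\eta$ and $X^{-\eta}\le\delta\le\eta$. Otherwise, counterexamples with $\eta\to0$ could be extended to an admissible function $\delta(X)$.

Let $\cD(x)=\Delta(x^m)1_{x\ge1}$ and $\omega(X,h)=X^{-(m-1)/2}\|\cD(\cdot+h)-\cD\|_X$. For large $X$ and $X^{-\eta}\le h\le\eta$ we have $\omega\ll h^{1/3}$. An increment of length $0<h<X^{-\eta}$ is a difference of increments of lengths $X^{-\eta}+h$ and $X^{-\eta}$, so in this case $\omega\ll X^{-\eta/3}$. (Translates of $[X,2X]$ are covered by two dyadic intervals.) Also $\cD$ has total variation $O(X^{m+1})$ on $[0,4X]$, so $\omega\ll h^{1/2}X^{m+1}$. This is $O(h^{1/3})$ if $h\le X^{-6(m+1)}$ or if $X$ is bounded. Combining these bounds, and using the triangle inequality for $h>\eta$, we get
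\begin{equation}\label{holder}
\omega(X,h)\ll|h|^c+|h|\qquad(X\ge\tfrac12,\ |h|\le X/2),\qquad c=\frac\eta{18(m+1)}.
\end{equation}

Choose $j\ge1$ so that $s^{j-1}L(s)$ is regular at $0$. Let $k$ be the polynomial multiple of $e^{-v^2/4}$ with $\int k(v)e^{uv}dv=u^je^{u^2}$; it has mean zero. For large $T$, \eqref{mellin} gives
\[
\cD_T(x):=\int_{\mathbb R}\cD(xe^{v/T})k(v)dv=\frac1{2\pi i}\int_{(\sigma)}\Big(\frac{L(s)}s-P(s)\Big)x^{ms}\Big(\frac{ms}T\Big)^je^{(ms/T)^2}ds
\]
for every $\sigma$. For $x\le\frac12$ the first formula gives $\cD_T(x)\ll x^T$. The second, with $\sigma=-A$, gives $\cD_T(x)\ll_AT^{m/2}(T/x)^{mA}$, which is negligible for $x\ge T^{1+\eps}$.

For $\frac12\le X\le T^{1+\eps}$ and $x\in[X,2X]$, subtract $\cD(x)$ inside the first integral and truncate at $|v|\le T^\eps$. By the Cauchy--Schwarz inequality,
\[
|\cD_T(x)|^2\ll\frac TX\int_{|h|\le3XT^{\eps-1}}|\cD(x+h)-\cD(x)|^2dh+T^{-10}.
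\]
Hence $\|\cD_T\|_X^2\ll T^{O(\eps)}X^{m-1}(X/T)^{2c}$ by \eqref{holder}. With $\sigma=(m-1+c)/2m$, dyadic summation gives $\int_0^\infty|\cD_T|^2x^{-2m\sigma-1}dx\ll T^{-c+O(\eps)}$. By Plancherel's theorem and $P(s)\ll1/|s|$,
\[
\int_T^{2T}|L(\sigma+it)|^2dt\ll T^{2-c+O(\eps)}.
\]
Here $|\gamma(\sigma+it)|^2\asymp T^{1-c}$, so the functional equation gives (M) on the line $\frac12+\frac{1-c}{2m}$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Assume (M), let $\delta$ be admissible, and take $N$ as in Proposition \ref{dev}. We have
\begin{align*}
\sigma_L(\delta)Z_\delta(x)&=F(x+\delta)-F(x)+O\big(|F(x+\delta)|/X\big),\\
F_N(x+\delta)-F_N(x)&=\sigma_L(\delta)\sum_{n\le N}a_n\cos(\pi\breve n(2x+\delta)+\varphi).
\end{align*}
Proposition \ref{dev} and Lemma \ref{freq}(a) show that $\|F(\cdot+\delta)\|_X\ll1$. Since $\sigma_L(\delta)=X^{-o(1)}$, they also show that for every $\cA\subset[1,M^2]$
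\begin{equation}\label{approx}
\|Z_\delta-\Sigma_\cA\|_X^2\ll\sum_{n\notin\cA}a_n^2+o(1).
\end{equation}
This did not use (R). Now choose $\cA$ by Proposition \ref{clt}. Then $\|Z_\delta-\Sigma_\cA\|_X\to0$, $\Sigma_\cA\xrightarrow{d}\mathcal N(0,1)$, and $\|\Sigma_\cA\|_X\to1$ by Lemmas \ref{freq} and \ref{var}. So (i) implies (iii). Clearly (iii) implies (ii), and (ii) implies (i) by Proposition \ref{conv}. If $m=2$, Lemma \ref{afe} and the mean value theorem give (M) with $\sigma=\frac12$. \qed

\section{Proof of Theorem \ref{uncond}}

Condition (RS) is classical for $\tau_k$, with $r=k^2$. It is proved in \cite[Theorem 3]{CN} for Galois fields and in \cite{Fo} for non-Galois cubic fields. In case (c) the local parameters have modulus at most $p^{7/32}$ \cite[Appendix 2]{Ki}. So $\sum\lambda(n)^2n^{-s}$ is the Rankin--Selberg square of $L$ times an Euler product which converges absolutely for $\Re s>\frac{15}{16}$ and is positive at $1$. The Wiener--Ikehara theorem then gives (RS). The pointwise bound in (R) holds in every case. It remains to prove (M).

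\subsection*{Degree three}
We have $\int_0^T|L(\frac12+it)|^2dt\ll T^{4/3+\eps}$. In case (c) this is \cite[Theorem 1.1]{DLY}. In the other cases $L/\zeta$ has degree two and second moment $O(T^{1+\eps})$, and we apply Weyl's bound $\zeta(\frac12+it)\ll T^{1/6+\eps}$.

We now use Carlson's argument. For $s=\frac58+it$ with $T\le t\le2T$, and $N=T^{4/3}$,
\[
L(s)=\sum_n\frac{\lambda(n)}{n^s}e^{-n/N}-\frac1{2\pi i}\int_{(-1/8)}L(s+u)\Gamma(u)N^udu+O(1).
\]
The integral of $|L(s)|^2$ over this range is therefore $\ll T+N^{3/4+\eps}+N^{-1/4}T^{4/3+\eps}\ll T^{1+2\eps}$. As $\frac58<\frac23$, (M) holds.

\subsection*{Degree four}
Here the threshold is $\frac58$, which is exactly the line on which Heath-Brown \cite{HB81} bounded the eighth moment of $\zeta$. Write $\lesssim$ for an inequality up to a factor $O(T^\eps)$. For a fixed primitive character $\chi$,
\begin{equation}\label{twelve}
\int_0^T|L(\tfrac12+it,\chi)|^4dt\lesssim T,\qquad\int_0^T|L(\tfrac12+it,\chi)|^{12}dt\lesssim T^{2-\eta}.
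\end{equation}
One may take $\eta=0$ in general \cite{Me}, and $\eta=10^{-3}$ for $\zeta$, by \cite[Theorem 1.2]{dFP} and the explicit saving stated after it.

Suppose that $|b_n|\le1$, $Y\le T$, and $|\sum_{Y\le n\le2Y}b_nn^{it}|\ge Y^v$ at $R$ points of $[0,T]$ which are $1$-separated. Then
\begin{align}
R&\lesssim Y^{2-2v}+TY^{4-6v},\label{hux}\\
R&\lesssim Y^{2-2v}+Y^{18/5-4v}+TY^{12/5-4v},\label{gm1}\\
R&\lesssim Y^{2-2v}+T^{1/2}Y^{3-4v}+T^{\frac{30v-21}5}Y^{\frac{46-60v}5}\qquad(Y\ge T^{5/6},\ v\ge\tfrac7{10}).\label{gm2}
\end{align}
The first is the Hal\'asz--Montgomery--Huxley estimate. The three bounds are (1.1), Theorem 1.1 and Proposition 12.1 of \cite{GM}.

\begin{lemma}\label{eighth}
With $\eta$ as above and $c=\eta/100$, we have $\int_1^T|L(\frac{5-c}8+it,\chi)|^8dt\lesssim T$.
\end{lemma}

\begin{proof}
Let $Q(t)=\sum_{n\in I}\chi(n)n^{-1/2-it}$, with $I\subset[N,2N]$ and $N\le T^{1/2+\eps}$. By Lemma \ref{afe} it suffices to show that $\int_{T/2}^{3T}|Q|^8dt\lesssim TN^{1-c}$, and we may assume that $N$ is large. For $W\ge1$, let $R$ be the measure of the set of $t\in[T/2,3T]$ with $W<|Q(t)|^4\le2W$. We need $RW^2\lesssim TN^{1-c}$.

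By Perron's formula, $Q$ satisfies the moment bounds \eqref{twelve} on this range. Thus $RW^2\lesssim\min(TW,T^{2-\eta}/W)$, and we may assume that
\[
N^{1-c}\le W\le T^{1-\eta}N^{c-1}.
\]
This forces $N^2\le T^{1-\eta/2}$. The polynomial $NQ^2$ is a sum of two dyadic polynomials of length $Y\asymp N^2$ with coefficients $O(N^\eps)$, and on our set its modulus is at least $NW^{1/2}$. By \eqref{hux}, applied on $[0,3T]$,
\[
RW^2\lesssim N^2W+TN^2/W.
\]
The first term is at most $T^{1-\eta}N^{1+c}\le TN^{1-c}$. The second is acceptable if $W\ge N^{1+c}$. This completes the proof when $\eta=0$.

In the remaining case $N^{1-c}\le W\le N^{1+c}$. We may then take $|v-\frac34|\le c/3$, and it suffices to show that $R\lesssim TY^{-1/2-3c/2}$. If $Y\le(3T)^{5/6}$, then \eqref{gm1} gives $R\lesssim TY^{-3/5+2c}$, which is enough. Otherwise \eqref{gm2} gives $R\lesssim T^{1/2+6c}$. This is also enough, because $Y\ll T^{1-\eta/2}$ implies $TY^{-1/2-3c/2}\gg T^{1/2+\eta/4-3c/2}$.
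\end{proof}

This proves (M) for $\zeta^4$. A Galois quartic field is abelian, so its zeta function is $\zeta$ times three Dirichlet $L$-functions. For each factor, the pairs $(\sigma,1/p)$ for which the $p$-th moment on $\Re s=\sigma$ is $\lesssim T$ form a convex set, by Gabriel's theorem \cite[\S7.8]{Ti}. This set contains every $(2,1/p)$.

For $\zeta$ it contains $(\frac{5-c}8,\frac18)$ with $c>0$, hence a point $(\sigma,1/p)$ with $\sigma<\frac58$ and $p>8$. Define $p'$ by $1/p+3/p'=1/2$, so that $4<p'<8$. For the other factors the set contains $(\frac12,\frac14)$ and $(\frac58,\frac18)$, hence a point $(\sigma',1/p')$ with $\sigma'<\frac58$. H\"older's inequality on the line $\max(\sigma,\sigma')$ gives (M). \qed

\section{Proof of Theorem \ref{sharp}}

Fix $m\ge3$, $D=w=1$ and $\kappa_j=2$. We show that a rapidly oscillating sequence can be made to satisfy the functional equation by a small correction. The sampling inequality behind this is modelled on the work of Kulikov, Nazarov and Sodin \cite{KNS} on Fourier uniqueness.

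\subsection*{The functional equation as an orthogonality relation}
Let $\mathcal S$ be the real span of the functions
\[
\phi_u(y)=\frac1{2\pi i}\int_{(2)}L_\infty(s)e^{(s-1/2)^2}\big(u^{s-1/2}-u^{1/2-s}\big)y^{-s}ds\qquad(u>0).
\]
They decay rapidly at infinity and are $O(y)$ at $0$. If $\phi\in\mathcal S$ has Mellin transform $\tilde\phi$, then $\tilde\phi/L_\infty$ is odd under $s\mapsto1-s$.

Suppose that a real sequence $\lambda$ satisfies (RS) and
\begin{equation}\label{orth}
\sum_n\lambda(n)\phi(n)=0\qquad(\phi\in\mathcal S).
\end{equation}
Then $\Theta(u)=\frac1{2\pi i}\int_{(2)}L_\infty(s)L(s)e^{(s-1/2)^2}u^{1/2-s}ds$ decays rapidly at infinity and satisfies $\Theta(u)=\Theta(1/u)$. By Mellin inversion, $L_\infty(s)L(s)e^{(s-1/2)^2}$ is entire, bounded in vertical strips and invariant under $s\mapsto1-s$. The Phragm\'en--Lindel\"of principle gives polynomial growth, so $L$ is an entire $L$-function of degree $m$.

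Put $\alpha=\frac9{10}$ and $\beta=\alpha/m$. Let $\mathcal H$ be the closure of $\mathcal S$ in the norm $\|\phi\|^2=\int_0^\infty\phi^2y^{2\beta}dy$.

\begin{lemma}\label{sample}
Every $\phi\in\mathcal H$ is continuous, and for $Y\ge1$,
\begin{equation}\label{osc}
\sum_{Y\le n<2Y}\big(\osc_{[n,n+1]}\phi\big)^2\ll Y^{2\beta-2\alpha}\|\phi\|^2,\qquad|\phi(Y)|\ll Y^{\frac1m-\frac12-\beta}\|\phi\|.
\end{equation}
Also $\int_0^\infty\phi^2y^{-2\beta}dy\ll\|\phi\|^2$. The map $J:\mathcal H\to\ell^2$ given by $J\phi=(n^\beta\phi(n))_{n\ge1}$ is bounded and has closed range.
\end{lemma}

\begin{proof}
For $\phi\in\mathcal S$, the symmetry of $\tilde\phi/L_\infty$ and Stirling's formula give
\[
(1+|t|)^\alpha|\tilde\phi(\tfrac12-\beta+it)|\asymp|\tilde\phi(\tfrac12+\beta-it)|.
\]
Hence $v\mapsto e^{(1/2-\beta)v}\phi(e^v)$ has norm $O(\|\phi\|)$ in the Sobolev space $H^\alpha(\mathbb R)$. This extends to $\mathcal H$, and gives continuity and the integral bound. Write
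\[
[\phi]_I^2=\iint_{I^2}\frac{|\phi(y)-\phi(y')|^2}{|y-y'|^{1+2\alpha}}dy\,dy'.
\]
Rescaling the Sobolev bound gives $[\phi]_{[Y,3Y]}\ll Y^{\beta-\alpha}\|\phi\|$. The Sobolev embedding gives $\osc_I\phi\ll|I|^{\alpha-1/2}[\phi]_I$. Summing over unit intervals proves the first bound in \eqref{osc}. For the second, use $I=[Y,Y+H]$ with $H=Y^{1-2/m}$, which gives
\[
|\phi(Y)|\ll H^{-1/2}\big(Y^{-\beta}+H^\alpha Y^{\beta-\alpha}\big)\|\phi\|\ll H^{-1/2}Y^{-\beta}\|\phi\|.
\]

Since $m\ge3$, we have $4\beta-2\alpha<0$. Comparing sums with integrals by \eqref{osc}, we see that $J$ is bounded and that for integers $Y\ge1$
\[
\|\phi\|^2\ll\|J\phi\|^2+\int_{1/Y}^Y\phi^2y^{2\beta}dy+\big(Y^{4\beta-2\alpha}+Y^{-4\beta}\big)\|\phi\|^2.
\]
Fix $Y$ large enough to absorb the last term. Restriction from $\mathcal H$ to $L^2[1/Y,Y]$ is compact by Rellich's theorem. So $J$ is bounded below modulo a compact operator, and has closed range.
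\end{proof}

\subsection*{Two kinds of sequences that can be corrected}
Call a real sequence $\lambda_0$ \emph{oscillating} if $\sum_{n\le y}\lambda_0(n)^2\sim c_0y$ with $c_0>0$, and its partial sums $A(n)=\sum_{k\le n}\lambda_0(k)$ satisfy $\sum_{n\le y}A(n)^2\ll y^{1+\eps}$.

For the second kind, fix a real $W\in C_c^\infty(0,\infty)$ equal to $1$ on $[1,3^m]$. For $Y\ge1$ and a large constant $K$, put $T=(KY^2)^{1/m}$ and
\[
g^0(y)=W(y/Y)\cos(T\log y),\qquad g^1(y)=\frac1{2\pi i}\int_{(1/2)}\gamma(s)\widetilde{g^0}(s)y^{s-1}ds,\qquad g=g^0+g^1.
\]
Here $\widetilde{g^0}(s)=\frac12\sum_\pm Y^{s\pm iT}\widetilde W(s\pm iT)$, and $\gamma$ is holomorphic for $\Re s<3$. Moving the contour to $\Re s=\sigma\in\{-1,2\}$ gives $g^1(y)\ll K^{1/2-\sigma}(y/Y)^{\sigma-1}$, and differentiation costs a factor $T/y$. Fix $K$ so that $|g^1|\le\frac1{10}$ on $[Y,3^mY]$. Then
\begin{equation}\label{gb}
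|g(y)|+\frac yT|g'(y)|\ll\min\Big(\frac yY,\frac{Y^2}{y^2}\Big).
\end{equation}
By construction, $L_\infty(s)\int_0^\infty g(y)y^{-s}dy$ is invariant under $s\mapsto1-s$. Parseval's formula on $\Re s=\frac12$ therefore gives $\int_0^\infty g\phi\,dy=0$ for $\phi\in\mathcal S$. Let $g_j$ be the function $g$ with $Y=Y_j=2^{2^j}$.

\begin{lemma}\label{correct}
Let $\lambda_0$ be oscillating, and let $0\le\eta_j\le1$ with $\eta_j\to0$. There is a real sequence $b$ with $b(n)\ll n^{2/15}$ and $\sum b(n)^2n^{-2\beta}<\infty$ such that
\[
\lambda(n)=\lambda_0(n)+\sum_j\eta_jg_j(n)+b(n)
\]
defines an entire $L$-function of degree $m$ satisfying \textup{(RS)} with $r=1$. If $\eta_j^2\le Y_j^{\mu-1}$ for some $\mu\in[\frac2m,\frac3m)$, then \textup{(M)} holds.
\end{lemma}

\begin{proof}
For $\phi\in\mathcal S$ we have $\sum\lambda_0(n)\phi(n)=\sum A(n)(\phi(n)-\phi(n+1))$. Since $\frac12+\beta-\alpha\le-\frac1{10}$, \eqref{osc} and the Cauchy--Schwarz inequality show that the right side is a bounded functional on $\mathcal H$. It vanishes on $\ker J$.

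By \eqref{gb}, $\phi\mapsto\sum g(n)\phi(n)$ is also bounded and vanishes on $\ker J$. To estimate its norm, subtract $\int g\phi=0$ and compare the sum with the integral on each $[n,n+1]$. By \eqref{osc} and \eqref{gb}, the norm is
\[
\ll\frac1Y+\sum_{U=1,2,4,\dots}\min\Big(\frac UY,\frac{Y^2}{U^2}\Big)U^{1/2}\big(U^{\beta-\alpha}+TU^{-1-\beta}\big)\ll Y^{-1/10}.
\]
These norms are summable over $Y=Y_j$. So $\phi\mapsto\sum_n(\lambda_0(n)+\sum_j\eta_jg_j(n))\phi(n)$ extends from $\mathcal S$ to a bounded functional vanishing on $\ker J$. As $J$ has closed range, $J^*J$ is invertible on $(\ker J)^\perp$, and this functional equals $\langle J\phi,J\phi_0\rangle$ for some $\phi_0\in\mathcal H$.

Put $b(n)=-n^{2\beta}\phi_0(n)$. Then \eqref{orth} holds, $\sum b(n)^2n^{-2\beta}<\infty$, and $b(n)\ll n^{\beta+1/m-1/2}\le n^{2/15}$. Since $\sum_j\eta_jg_j(n)\to0$ and $2\beta<1$, we have $\sum_{n\le y}(\lambda(n)-\lambda_0(n))^2=o(y)$. This gives (RS), and hence $L$ is an entire $L$-function.

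For the last claim we apply Lemma \ref{afe} with $p=2$ and $\sigma=\frac12+\frac\mu2-\frac1m\in[\frac12,\frac12+\frac1{2m})$. Consider first the integral there with $\lambda_0$ in place of $\lambda$. If $N\le T$, it is $O(T)$ by the mean value theorem. If $N>T$, sum by parts, using
\[
n^{-s}-(n+1)^{-s}=s\int_0^1(n+u)^{-s-1}du.
\]
The boundary terms are $O(N^\eps)$, and the mean value theorem for the frequencies $\log(n+u)$ gives the bound $O((T+T^2/N)N^\eps)$. Next, \eqref{gb} and $2\beta<\mu$ give $\sum_{n\le y}(\lambda(n)-\lambda_0(n))^2\ll y^\mu$. So $\lambda-\lambda_0$ contributes
\[
\ll N^{1-2\sigma}(T+N)N^{\mu-1}\ll T+N^{2/m}\ll T^{1+\eps}.\qedhere
\]
\end{proof}

\subsection*{Parts (a) and (b)}
Take $\lambda_0(n)=(-1)^n$, $X_j=Y_j^{1/m}$ and $\eta_j=\rho_jX_j^{(3-m)/2}$, where $\rho_j=1/j$ for (a) and $\rho_j=X_j^{-\theta/3}$ for (b). Lemma \ref{correct} gives an $L$-function with $\lambda(n)\ll n^{2/15}$. In case (b) it satisfies (M), by taking $\mu=(3-2\theta/3)/m$.

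Let $j$ be large, and drop it from $X,Y,T,\rho$. Put $\delta=\rho^3$ and $h=X/(10mT)\asymp1/X$. For $x\in[X,2X]$, the interval $I_x=((x+\delta)^m,(x+\delta+h)^m]$ has length $\asymp H:=X^{m-2}$, and
\begin{equation}\label{diff}
\sigma_L(\delta+h)Z_{\delta+h}(x)-\sigma_L(\delta)Z_\delta(x)=x^{-\frac{m-1}2}\sum_{n\in I_x}\lambda(n).
\end{equation}
With probability $\frac13+o(1)$ we have $\cos(mT\log(x+\delta))\ge\frac12$. As $T\log y$ varies by at most $\frac1{10}$ on $I_x$, we then have $g_j\ge\frac3{10}$ there. So $\eta_jg_j$ contributes $\gg\rho$ to the right side of \eqref{diff}.

By \eqref{gb}, $\lambda_0$ and the terms $\eta_ig_i$ with $i\ne j$ have total sum $O(1)$ over $I_x$. Each $n$ lies in $I_x$ with probability $O(H/Y)$, so by the Cauchy--Schwarz inequality
\[
X^{1-m}\,\E_X\Big(\sum_{n\in I_x}b(n)\Big)^2\ll X^{1-m}H^2Y^{2\beta-1}=X^{-6/5}=o(\rho^2).
\]
Finally, $\sigma_L(\delta)\asymp\sigma_L(\delta+h)\asymp\rho^{3/2}$. Hence one of $|Z_\delta|$ and $|Z_{\delta+h}|$ is $\gg\rho^{-1/2}$ with probability at least $\frac18$. Let $\delta(X_j)$ be the corresponding length. These values extend to an admissible function in case (a), and to a function with $X^{-\theta}\le\delta=o(1)$ in case (b). Since $\rho_j\to0$, tightness fails.

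\subsection*{Part (c)}
Let $f_q(n)=d^{(m-1)/2}$ if $n=qd^m$ with $q<d\le2q$, and $f_q(n)=0$ otherwise. The supports are disjoint and lie in $n\asymp q^{m+1}$. For any signs $\epsilon_q$, the sequence $\lambda^*=\sum_q\epsilon_qf_q$ is $O(n^{1/2-1/(m+1)})$. Rescaling $q$ and $d$ by $y^{1/(m+1)}$ gives
\[
\sum_{n\le y}\lambda^*(n)^2\sim\frac y{\zeta(m)}\iint_{0<u<v\le2u,\ uv^m\le1}v^{m-1}du\,dv.
\]

To obtain an oscillating sequence, put $H_q=\lceil\log2q\rceil$ and $f_q'(n)=H_q^{-1}\sum_{i=1}^{H_q}f_q(n-i)$. Points in the support of $f_q$ are more than $H_q$ apart, so $\|f_q'\|_2^2=\|f_q\|_2^2/H_q$. By averaging over signs, we may choose them in each dyadic range $Q\le q<2Q$ so that $\|\sum\epsilon_qf_q'\|_2^2\ll Q^{m+1}/\log2Q$. Then $\lambda_0=\sum_q\epsilon_q(f_q-f_q')$ obeys the same pointwise bound and mean square asymptotic as $\lambda^*$. Its partial sums satisfy $|A(n)|\le\sum_{0\le i\ll\log2n}|\lambda^*(n-i)|$, so it is oscillating. Lemma \ref{correct} with $\eta_j=0$ gives an $L$-function satisfying (M), with
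\[
\lambda(n)\ll n^{\frac12-\frac1{m+1}},\qquad\sum_{n\le y}(\lambda(n)-\lambda^*(n))^2=o(y).
\]

Let $\delta$ be admissible and $\cA=[1,M^2]$. Form $\Sigma_\cA$ and the random variables $Y_q$ of Section 5 with $\lambda^*$ in place of $\lambda$. By \eqref{approx}, \eqref{an} and Lemma \ref{freq}(a), we have $\|Z_\delta-\Sigma_\cA\|_X\to0$. Write $Y_q=\epsilon_q\sum_{q<d\le2q}c_{q,d}\cos(d\vartheta_q+\varphi)$. With $\nu=q^{1+1/m}\delta$,
\[
c_{q,d}\ll q^{-1}\min(\nu,1/\nu)^{1/2}.
\]
Thus $B\ll1$ and $\max_q\E Y_q^2\to0$. Lemma \ref{model} uses only (RS), so every moment of $\Sigma_\cA$ is bounded. If $Z_\delta$ converged in distribution to $\mathcal N(0,1)$, then so would $\Sigma_\cA$, together with its moments. The fourth cumulant of $\sum Y_q$ would then tend to $0$. This cumulant is
\[
\sum_q\big(\E Y_q^4-3(\E Y_q^2)^2\big)=\sum_q\E Y_q^4+o(1).
\]
Let $Q$ be a sufficiently small constant multiple of $\delta^{-m/(m+1)}$. For $Q\le q<2Q$, all the $c_{q,d}$ are positive and $\asymp1/q$. The equation $d_1+d_2+d_3=d_4$ has no solution in $(q,2q]$, so
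\[
\E Y_q^4=\frac38\sum_{d_1+d_2=d_3+d_4}c_{q,d_1}c_{q,d_2}c_{q,d_3}c_{q,d_4}\gg\frac1q.
\]
Summing over these $q$ shows that the fourth cumulant is $\gg1$, a contradiction. \qed

\begin{thebibliography}{HB92}
\bibitem[CN]{CN} K. Chandrasekharan and R. Narasimhan, \emph{The approximate functional equation for a class of zeta-functions}, Math. Ann. 152 (1963), 30--64.
\bibitem[DLY]{DLY} A. Dasgupta, W. H. Leung and M. P. Young, \emph{The second moment of the $GL_3$ standard $L$-function on the critical line}, arXiv:2407.06962.
\bibitem[dFP]{dFP} A. de Faveri and M. Pandey, \emph{The sixth moment of the Riemann zeta function}, arXiv:2610.01035.
\bibitem[Fo]{Fo} O. M. Fomenko, \emph{Mean values connected with the Dedekind zeta function}, J. Math. Sci. 150 (2008), 2115--2122.
\bibitem[GM]{GM} L. Guth and J. Maynard, \emph{New large value estimates for Dirichlet polynomials}, Ann. of Math. 203 (2026), 623--675; arXiv:2405.20552.
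\bibitem[HB81]{HB81} D. R. Heath-Brown, \emph{Mean values of the zeta-function and divisor problems}, Recent progress in analytic number theory, Vol. 1, Academic Press, 1981, 115--119.
\bibitem[HB92]{HB92} D. R. Heath-Brown, \emph{The distribution and moments of the error term in the Dirichlet divisor problem}, Acta Arith. 60 (1992), 389--415.
\bibitem[HR]{HR} C. P. Hughes and Z. Rudnick, \emph{On the distribution of lattice points in thin annuli}, Int. Math. Res. Not. (2004), 637--658.
\bibitem[IK]{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc., 2004.
\bibitem[Ja]{Ja} J. J\"a\"asaari, \emph{On short sums involving Fourier coefficients of Maass forms}, J. Th\'eor. Nombres Bordeaux 32 (2020), 761--793.
\bibitem[Ki]{Ki} H. H. Kim, \emph{Functoriality for the exterior square of $GL_4$ and the symmetric fourth of $GL_2$}, with Appendix 2 by H. H. Kim and P. Sarnak, J. Amer. Math. Soc. 16 (2003), 139--183.
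\bibitem[KNS]{KNS} A. Kulikov, F. Nazarov and M. Sodin, \emph{Fourier uniqueness and non-uniqueness pairs}, arXiv:2306.14013.
\bibitem[Le]{Le} S.-K. Leung, \emph{A central limit theorem for coefficients of $L$-functions in short intervals}, arXiv preprint, May 2024.
\bibitem[Les]{Les} S. Lester, \emph{On the variance of sums of divisor functions in short intervals}, Proc. Amer. Math. Soc. 144 (2016), 5015--5027.
\bibitem[LY]{LY} S. Lester and N. Yesha, \emph{On the distribution of the divisor function and Hecke eigenvalues}, Israel J. Math. 212 (2016), 443--472.
\bibitem[Me]{Me} T. Meurman, \emph{The mean twelfth power of Dirichlet $L$-functions on the critical line}, Ann. Acad. Sci. Fenn. Ser. A I Math. Dissertationes 52 (1984).
\bibitem[MV]{MV} H. L. Montgomery and R. C. Vaughan, \emph{Hilbert's inequality}, J. London Math. Soc. (2) 8 (1974), 73--82.
\bibitem[RS]{RS} Z. Rudnick and P. Sarnak, \emph{Zeros of principal $L$-functions and random matrix theory}, Duke Math. J. 81 (1996), 269--322.
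\bibitem[Ti]{Ti} E. C. Titchmarsh, \emph{The theory of the Riemann zeta-function}, 2nd ed., Oxford Univ. Press, 1986.
\bibitem[To]{To} K.-C. Tong, \emph{On divisor problems III}, Acta Math. Sinica 6 (1956), 515--541.
\bibitem[Yu]{Yu} Z. Yu, \emph{Limiting distribution and rate of convergence for $GL(3)$ Fourier coefficients}, arXiv:2605.20707.
\end{thebibliography}

\end{document}
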